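\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Existence and non-existence of calibrated configurations in almost-periodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimal $\R^d$-actions over which every superlinear Frenkel-Kontorova type model has a calibrated configuration in every environment. They are the actions with at most one aperiodic direction. In particular, the one-dimensional existence theorem of Garibaldi, Petite and Thieullen holds without twist, unique ergodicity or transversal constancy. For every other action and every superlinear Lagrangian, the addition of a generic potential leaves almost every environment without any minimizing configuration with bounded jumps, even up to a prescribed sublinear error. Quasicrystalline order does not restore existence: in each dimension $d\geq2$, we construct a linearly repetitive quasicrystal and a smooth strongly equivariant potential for which the classical model has no calibrated configuration in almost every environment.

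\medskip\noindent\textbf{Mathematical subject classification:} 37B50, 37J50, 49L25, 52C23
\end{abstract}

\section{Introduction}

A \emph{configuration} is a sequence $\{x_k\}_{k\in\Z}$ of points of $\R^d$, and a \emph{chain} is a finite sequence. Their \emph{jumps} are the vectors $x_{k+1}-x_k$. Given an interaction energy $E:\R^d\times\R^d\to\R$, write
\[
E(x_p,\ldots,x_q):=\sum_{k=p}^{q-1}E(x_k,x_{k+1}),\qquad
A(x,y,n):=\inf_{x_0=x,\ x_n=y}E(x_0,\ldots,x_n).
\]
A configuration is \emph{minimizing} if $E(x_p,\ldots,x_q)=A(x_p,x_q,q-p)$ for all $p<q$. Such configurations exist for coercive periodic energies \cite{AL,GT} and for twist energies on one-dimensional quasicrystals \cite{GGP}. Garibaldi, Petite and Thieullen \cite{GPT17} studied a stronger notion, in the following framework.

\begin{definition}
An almost periodic environment is a continuous minimal action $\{\tau_t\}_{t\in\R^d}$ on a compact metric space $\Omega$. A superlinear Lagrangian is a continuous function $L:\Omega\times\R^d\to\R$ such that $L(\omega,t)/|t|\to+\infty$ as $|t|\to+\infty$, uniformly in $\omega$. It defines the energies $E_\omega(x,y):=L(\tau_x\omega,y-x)$, the corresponding functions $A_\omega$, and the ground energy and Ma\~n\'e potential
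\[
\bar E:=\lim_{n\to+\infty}\frac1n\inf_{\omega,x,y}A_\omega(x,y,n),\qquad
S_\omega(x,y):=\inf_{n\geq1}\big[A_\omega(x,y,n)-n\bar E\big].
\]
A configuration is calibrated for $E_\omega$ if
\[
\forall\,p<q,\qquad E_\omega(x_p,\ldots,x_q)-(q-p)\bar E=S_\omega(x_p,x_q).
\]
\end{definition}

A probability $\nu$ on $\Omega\times\R^d$ is \emph{holonomic} if $\int f(\tau_t\omega)\,d\nu=\int f(\omega)\,d\nu$ for all $f\in C^0(\Omega)$, and \emph{minimizing} if in addition $\int L\,d\nu=\bar E$. The Mather set is the union of the supports of the minimizing measures. We denote its projection to $\Omega$ by $\cP$.

Two existence theorems are proved in \cite{GPT17}. In any dimension, each $\omega\in\cP$ has a calibrated configuration (theorem~8 there). If $d=1$, the flow is uniquely ergodic, and $L$ is weakly twist and locally transversally constant, then $\cP$ meets all orbits uniformly, and hence \emph{every} environment has a calibrated configuration (theorem~10 there). The same authors later obtained calibrated configurations for any weakly twist energy on the line with $\inf_xE(x,x)>\bar E$ \cite{GPT23}. In higher dimension, equilibrium configurations on quasicrystals were constructed by Trevi\~no \cite{Tr}. To our knowledge, it has remained open whether every environment has a calibrated configuration, or even a minimizing one. We show that the answer depends on a single integer.

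\begin{definition}
Let $G:=\{t\in\R^d:\tau_t=\mathrm{id}\}$ and let $H$ be the linear span of $G$. The rank of the almost periodic environment is $d-\dim H$.
\end{definition}

By minimality, $G$ is the stabilizer of each point of $\Omega$. A free action has rank $d$.

When $d=1$, we call $L$ \emph{repetitive} if, for all $\omega$ and $R$, every sufficiently long orbit segment contains some $\omega'$ with $E_{\omega'}=E_\omega$ on $[-R,R]^2$. Locally transversally constant Lagrangians are repetitive. This is obvious for a periodic flow, and otherwise follows from items 1 and 5 of \cite[lemma~38]{GPT17}.

\begin{theorem}\label{thm:one}
Let $L$ be a superlinear Lagrangian over an almost periodic environment of rank at most one.
\begin{enumerate}
\item There is $D>0$ such that every $\omega\in\Omega$ has a calibrated configuration with $|x_0|\leq D$ and $\sup_k|x_{k+1}-x_k|\leq D$.
\item If $d=1$ and $L$ is repetitive, then $\cP$ meets every orbit segment of some fixed length.
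\end{enumerate}
\end{theorem}

The proof is short. Item 1 uses the limiting procedure of \cite[theorem~19]{GPT23}, which turns out to need no twist. Item 2 can fail if $L$ is not repetitive \cite[example~5]{GPT17}.

Our main result concerns all the remaining ranks. For $r\in\{0,1,\ldots,\infty\}$, let $C^r_\tau(\Omega)$ be the space of continuous $V:\Omega\to\R$ such that $x\mapsto V(\tau_x\omega)$ is $C^r$ and its derivatives at $x=0$ are continuous in $\omega$. With the uniform norms of these derivatives, it is a Banach or Fr\'echet space. Given a positive sequence $\varphi$ with $\varphi(n)/n\to0$, we say that a configuration is \emph{$\varphi$-minimizing} if, for some constant $C$,
\begin{equation}\label{eq:phi}
\forall\,p<q,\qquad E_\omega(x_p,\ldots,x_q)\leq A_\omega(x_p,x_q,q-p)+C\varphi(q-p).
\end{equation}

\begin{theorem}\label{thm:generic}
Let $L$ be a superlinear Lagrangian over an almost periodic environment of rank at least two. Fix $r$, $\varphi$ and an ergodic invariant probability $\mu$. For every $V$ in a residual subset of $C^r_\tau(\Omega)$, there is a residual set $\Omega_V\subset\Omega$ of full $\mu$-measure on which the Lagrangian $L(\omega,t)+V(\omega)$ has the following properties.
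\begin{enumerate}
\item It has no $\varphi$-minimizing configuration with bounded jumps.
\item It has no calibrated configuration, even up to an error $O(\varphi(q-p))$.
\item If $L(\omega,t)-W(t)$ is bounded for some convex function $W$, it has no minimizing configuration at all.
\end{enumerate}
\end{theorem}

Item 3 applies to the classical energy $\frac12|y-x-\lambda|^2+V(\tau_x\omega)$, for instance over a free minimal linear action of $\R^2$ on a torus. The existence of approximately calibrated configurations in every environment was left open in \cite{GPT17}, with the notion still to be defined. Item 2 gives a negative answer for any sublinear tolerance fixed in advance. The two theorems yield a complete classification.

\begin{corollary}
An almost periodic environment has rank at most one if, and only if, every superlinear Lagrangian over it has a calibrated configuration for every $\omega\in\Omega$.
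\end{corollary}

Generic potentials need not be locally transversally constant. One could therefore still hope that theorem~10 of \cite{GPT17} extends to higher dimension when all its other hypotheses are kept. It does not, even under the linear repetitivity used in \cite{GPT23}. The terminology is recalled in section~\ref{sec:qc}.

\begin{theorem}\label{thm:qc}
For every $d\geq2$ and $\lambda\in\R^d\setminus\{0\}$, there are a linearly repetitive quasicrystal in $\R^d$ and a $C^\infty$ strongly equivariant potential $V$ such that
\[
E_\omega(x,y)=\tfrac12|y-x-\lambda|^2+V(\tau_x\omega)
\]
has no calibrated configuration for all $\omega$ in a residual subset of the hull, of full measure for the unique invariant probability. In particular, almost no orbit meets $\cP$.
\end{theorem}

Here one cannot allow $\lambda=0$, nor replace ``calibrated'' by ``minimizing''. Indeed, a strongly equivariant potential attains its minimum on every orbit. The constant configuration at such a point is minimizing, and it is calibrated if $\lambda=0$. We do not know whether the phenomenon occurs on a prescribed quasicrystal, such as the Penrose tiling. Note also that theorem~\ref{thm:generic} controls derivatives only along the orbits.

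Both negative results force minimizers onto thin networks of cheap lines. This idea goes back to Hedlund's metrics on the three-torus \cite{He,Ba}. Hierarchies of such lines appear in Aldous's road networks \cite{Al} and in stationary first-passage percolation \cite{AB}. Genericity with respect to potentials is Ma\~n\'e's point of view \cite{Ma}. The probabilistic counterpart of our question is the absence of bigeodesics, recently announced for planar first-passage percolation with independent weights \cite{OA}. No independence is available here. The main new ingredient is proposition~\ref{prop:network}, in which an arbitrarily shallow network traps all minimizers of an arbitrary convex Lagrangian, up to any given speed.

Theorem~\ref{thm:one} is proved in section~\ref{sec:one}. Section~\ref{sec:net} introduces the effective Lagrangian and the networks, which are combined in section~\ref{sec:gen} to prove theorem~\ref{thm:generic}. Section~\ref{sec:qc} contains the proof of theorem~\ref{thm:qc} and can be read independently.

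\section{Calibrated configurations in rank at most one}\label{sec:one}

\subsection{Bounds on the jumps}

In this subsection the rank is arbitrary. Call $E_\omega(x_0,\ldots,x_n)-n\bar E$ the \emph{reduced energy} of a chain. Cutting a segment into steps of length at most $1$ gives $S_\omega(x,y)\leq C(1+|y-x|)$. A closed chain can be repeated, so its reduced energy is nonnegative. Hence $S_\omega(x,y)\geq-S_\omega(y,x)$, and $S_\omega$ is finite.

\begin{lemma}\label{lem:jumps}\
\begin{enumerate}
\item For every $c$, there is $D$ such that $E_\omega(x,y)-\bar E\leq S_\omega(x,y)+c$ implies $|y-x|\leq D$.
\item If $|L(\omega,t)-W(t)|\leq B$ with $W$ convex, every minimizing configuration has bounded jumps.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from superlinearity and the linear bound on $S_\omega$.

For item 2, let $t_k:=x_{k+1}-x_k$ and $g(t):=W(t)-2W(t/2)$. For $k\notin\{0,1\}$, delete $x_1$ and insert the midpoint of $x_k$ and $x_{k+1}$. The number of sites is unchanged, so the energy does not decrease. Thus
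\[
g(t_k)\leq C:=|E_\omega(x_0,x_2)-E_\omega(x_0,x_1,x_2)|+3B.
\]
By convexity, $s\mapsto g(st_k)$ is nondecreasing on $[0,+\infty)$. Therefore $g(2^{-i}t_k)\leq C$ for all $i\geq0$, and $W(t_k)\leq2^n\big(W(2^{-n}t_k)+C\big)$ for all $n\geq 0$. Taking the least $n$ with $|t_k|\leq2^n$ gives $W(t_k)\leq C'(1+|t_k|)$. Since $W$ is superlinear, $t_k$ is bounded.
\end{proof}

\subsection{Existence and the Mather set}

\begin{proof}[Proof of theorem~\ref{thm:one}]
\emph{Item 1.} Choose a unit vector $e$ with $e^\perp\subset H$. Every point of $H$ lies within a fixed distance $D'$ of $G$. For $N\geq1$, take a chain from $-Ne$ to $Ne$ with reduced energy at most $S_\omega(-Ne,Ne)+1/N$. Each subchain is also optimal up to $1/N$. By lemma~\ref{lem:jumps}, the jumps are bounded by a constant $D$ independent of $N$ and $\omega$.

Some site lies within $D$ of $e^\perp$. Give it the index $0$ and translate the chain by an element of $G$, which preserves $E_\omega$, so that $|x^N_0|\leq D+D'$. The number of sites on each side of $x_0^N$ tends to infinity. Along a subsequence, $x_k^N\to x_k$ for every $k\in\Z$.

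Take any chain from $x_p$ to $x_q$ and move its ends to $x^N_p$ and $x^N_q$. Its reduced energy is then at least that of $(x^N_p,\ldots,x^N_q)$ minus $1/N$. Letting $N\to+\infty$ shows that $\{x_k\}$ is calibrated.

\emph{Item 2.} We use two facts from \cite[section~2.1]{GPT17}. The Mather set is nonempty and compact. Moreover, every holonomic probability is the law of $(\omega,t_0)$ under a probability on $\Omega\times\R^{\mathbb N}$ that is invariant by $(\omega,t_0,t_1,\ldots)\mapsto(\tau_{t_0}\omega,t_1,\ldots)$. Apply Birkhoff's theorem to such an extension of a minimizing measure. We obtain $\omega$ and a sequence $\{x_k\}_{k\geq0}$, with jumps bounded by some $D$, such that $\tau_{x_k}\omega\in\cP$ for all $k$ and $\lim\frac1nE_\omega(x_0,\ldots,x_n)\leq\bar E$. This limit equals $\bar E$, by the definition of $\bar E$.

If $\{x_k\}$ is unbounded, it passes within $D$ of every point of a half-line. The compact set $\bigcup_{|t|\leq D}\tau_t\cP$ then contains a half-orbit, so it equals $\Omega$ by minimality.

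If $\{x_k\}\subset[-R,R]$, take any $\omega'$ with $E_{\omega'}=E_\omega$ on $[-R,R]^2$. The measures $\frac1n\sum_{k<n}\delta_{(\tau_{x_k}\omega',\,x_{k+1}-x_k)}$ are carried by a fixed compact set, and their limit points are holonomic and minimizing. Hence $\cP$ meets $\{\tau_t\omega':|t|\leq R\}$. Since $L$ is repetitive, this concludes the proof.
\end{proof}

The proof of item 1 applies to any continuous, bounded below, superlinear $E$ on $\R\times\R$ that is bounded on each strip $|y-x|\leq R$. The existence of calibrated configurations for general one-dimensional energies was also listed as unknown in \cite{GPT17}.

\section{Homogenization and the notion of network potential}\label{sec:net}

\subsection{The effective Lagrangian}

The following is the usual subadditive approach to stochastic homogenization \cite{RT,So}. We include a proof because time is discrete and $L$ is only continuous. Adding a constant, we assume $L\geq0$.

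\begin{lemma}\label{lem:hom}\
\begin{enumerate}
\item For every $R$, there is $C$ such that, if $|y-x|\leq Rn$ and $|y'-x'|\leq Rn'$, then for all $\omega$
\[
|A_\omega(x,y,n)-A_\omega(x',y',n')|\leq C\big(1+|x-x'|+|y-y'|+|n-n'|\big).
\]
\item If $\mu$ is an ergodic invariant probability, there is a convex function $\beta:\R^d\to[0,+\infty)$ such that, for all $x,y\in\R^d$ and $t>0$,
\[
\frac1KA_\omega(Kx,Ky,\lceil Kt\rceil)\longrightarrow t\,\beta\Big(\frac{y-x}t\Big)\quad\text{in $\mu$-measure, as }K\to+\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Item 1.} Let $c(R):=\max\{L(\omega,t):\omega\in\Omega,\ |t|\leq R\}$, so that $A_\omega(x,y,n)\leq c(R)n$. Choose $R'$ with $L>8c(R)$ for $|t|>R'$. An optimal chain has at most $n/8$ jumps longer than $R'$. If $n\geq4$, it therefore contains at least $n/4$ disjoint pairs of consecutive jumps of length at most $R'$. Deleting the middle sites of $k$ such pairs gives
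\[
A_\omega(x,y,n-k)\leq A_\omega(x,y,n)+c(2R')k\qquad(0\leq k\leq n/4).
\]
Put $k_0:=\lceil|x-x'|+|y-y'|+|n-n'|\rceil+2$. If $8k_0\leq n$, delete $n-n'+k_0\in[0,2k_0]$ sites, and then use $k_0$ additional steps of length at most $1$ to move the ends to $x'$ and $y'$. Otherwise $n'\leq9k_0$ and $A_\omega(x',y',n')\leq9c(R)k_0$. In both cases $A_\omega(x',y',n')\leq A_\omega(x,y,n)+Ck_0$, and we conclude by symmetry.

\emph{Item 2.} The sequence $A_\omega(0,nv,n)$ is subadditive over $\tau_v$. By Kingman's theorem, $\frac1nA_\omega(0,nv,n)$ converges almost everywhere. By item 1, the limit is invariant under the whole action, hence equal to a constant $\beta(v)$. Item 1 then gives the claim for $x=0$, and the invariance of $\mu$ gives it for all $x$. Concatenating chains shows that $\beta$ is convex.
\end{proof}

\subsection{Minimizers of a network potential}

Let $d\geq2$ and let $\beta:\R^d\to[0,+\infty)$ be convex. Denote by $\pi:\R^d\to\R^2$ the projection on the first two coordinates. We say that $x$ lies \emph{over} a subset of $\R^2$ if $\pi x$ belongs to it. Given a bounded Borel function $\Psi$ on $\R^2$, the action of a Lipschitz path $\gamma:[a,b]\to\R^d$ is
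\[
\cA_\Psi(\gamma):=\int_a^b\big[\beta(\dot\gamma)+\Psi(\pi\gamma)\big]\,dt.
\]
A Lipschitz path $\gamma:\R\to\R^d$ is a \emph{$\Psi$-minimizer} if $\cA_\Psi(\gamma|_{[a,b]})\leq\cA_\Psi(\sigma)$ for all $a<b$ and every piecewise affine $\sigma:[a,b]\to\R^d$ with the same ends.

\begin{proposition}\label{prop:network}
Let $R,\epsilon>0$. There is a closed, Lebesgue negligible, $\Z^2$-periodic set $\Gamma\supset\Z^2$ with the following property. If
\[
\Psi=0\ \text{ on }\Z^2,\qquad\Psi=\epsilon\ \text{ on }\Gamma\setminus\Z^2,\qquad\Psi=2\epsilon\ \text{ on }\R^2\setminus\Gamma,
\]
then every $R$-Lipschitz $\Psi$-minimizer stays over $\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1. The network.} Take a finite symmetric set of primitive vectors $u_i\in\Z^2$, indexed in cyclic order, such that the angles between consecutive vectors are at most $\delta<\pi/2$. Let $\Gamma:=\bigcup_i(\Z^2+\R u_i)$. Call $v\in\R^d$ \emph{admissible} if $\pi v\in\bigcup_i[0,+\infty)u_i$. For such $v$, put $\tilde\beta(v):=\beta(v)$ if $\pi v=0$, and $\tilde\beta(v):=\beta(v)+\epsilon$ otherwise. For $v\in\R^d$, define
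\[
\hat\beta(v):=\inf\Big\{\sum_kt_k\tilde\beta(v_k):\ v=\sum_kt_kv_k,\ \sum_kt_k=1,\ t_k>0,\ v_k\text{ admissible}\Big\}.
\]
Every $v$ is a convex combination of two admissible vectors lying within $|v|\tan\delta$ of $v$. Thus $\hat\beta$ is finite and convex, hence locally Lipschitz. We fix $\delta$ so small that $\hat\beta(v)\leq\beta(v)+3\epsilon/2$ for $|v|\leq R$.

Let $\gamma$ be an $R$-Lipschitz $\Psi$-minimizer. We must show that the open set $O:=\{t:\pi\gamma(t)\notin\Gamma\}$ is empty. At almost every time when $\pi\gamma$ lies on a given line, $\pi\dot\gamma$ is parallel to that line. At almost every time when $\pi\gamma\in\Z^2$, we have $\pi\dot\gamma=0$. Therefore
\begin{equation}\label{eq:excess}
\beta(\dot\gamma)+\Psi(\pi\gamma)\geq\hat\beta(\dot\gamma)+\tfrac\epsilon2\mathbf 1_O\qquad\text{a.e.}
\end{equation}

\emph{Step 2. If $x$ and $y$ lie over $\Z^2$ and $T>0$, the infimum of the action over piecewise affine paths from $x$ to $y$ in time $T$ is at most $T\hat\beta((y-x)/T)$.}

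Write $y-x=\sum t_kv_k$, with $\sum t_k=T$, $t_k>0$ and $v_k$ admissible. We construct a path with action at most $\sum t_k\tilde\beta(v_k)$. First run the terms with $\pi v_k=0$, staying over $\pi x$, and discard them from the list. If $y-x$ is admissible, merge all remaining terms into one segment. It lies over $\Gamma$, and Jensen's inequality gives the bound.

Otherwise, $\pi(y-x)$ has coordinates $(\alpha,\alpha')$ with $\alpha,\alpha'>0$ in some basis $(u_i,u_{i+1})$. No vector $t_k\pi v_k$ has two positive coordinates in this basis. Those with positive first coordinate thus add up to a vector whose first coordinate is at least $\alpha$ and whose second coordinate is at most $0$. Some convex combination of this vector and $(\alpha,\alpha')$ has the form $(\alpha'',0)$ with $\alpha''\geq\alpha$. Multiplying by $\alpha/\alpha''$, we find weights $s_k\in[0,1]$ such that
\[
\sum_ks_kt_k\pi v_k=\alpha u_i,\qquad\sum_k(1-s_k)t_k\pi v_k=\alpha'u_{i+1}.
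\]
Run one segment with duration $\sum s_kt_k$ and displacement $\sum s_kt_kv_k$, then a second one defined by the weights $1-s_k$. The first lies over $\pi x+\R u_i$ and the second over $\pi y+\R u_{i+1}$. Both lines are contained in $\Gamma$, so Jensen's inequality again gives the bound.

\emph{Step 3. The set $O$ has finite measure.} Let $v_T$ be the mean velocity of $\gamma$ on $[-T,T]$. Spend one unit of time at each end to reach a nearest point over $\Z^2$, and use step 2 in between. Since $\hat\beta$ is locally Lipschitz, the action of $\gamma$ on $[-T,T]$ is at most $2T\hat\beta(v_T)+C$, with $C$ independent of $T\geq2$. By \eqref{eq:excess} and Jensen's inequality, it is at least $2T\hat\beta(v_T)+\frac\epsilon2|O\cap[-T,T]|$.

\emph{Step 4. For every $b_0$, there are $b\geq b_0$ and a measurable set $J\subset[b_0,b]$ such that $\gamma(b)-\int_J\dot\gamma$ lies over $\Z^2$, and the segment of duration $|J|$ from this point to $\gamma(b)$ has action at most $\int_J[\beta(\dot\gamma)+\Psi(\pi\gamma)]$.}

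If $\pi\gamma(b)\in\Z^2$ for some $b\geq b_0$, take $J=\emptyset$. Assume from now on that this never happens, so that $\Psi(\pi\gamma)\geq\epsilon$ on $[b_0,+\infty)$.

We claim that $\pi\gamma$ is unbounded on $[b_0,+\infty)$. Let $v$ be the mean velocity on $[b_0,b_0+T]$. The action of $\gamma$ on this interval is at least $T(\beta(v)+\epsilon)$. If $\pi\gamma$ were bounded, we could reach a point over $\Z^2$ in unit time, move at a constant velocity $v+O(1/T)$ without changing the projection, and rejoin $\gamma$ in unit time. This costs $T\beta(v)+O(1)$, a contradiction for large $T$.

Thus $\pi\gamma$ has infinite length on $[b_0,+\infty)$, and by step 3 only a finite length is covered during $O$. Let $T_i$ be the set of times $t\geq b_0$ at which $\pi\gamma(t)\in\Z^2+\R u_i$ and $\pi\dot\gamma(t)$ is a positive multiple of $u_i$. For some $i$, we have $\int_{T_i}|\pi\dot\gamma|=+\infty$. Choose $b\in T_i$ with $\int_{T_i\cap[b_0,b]}|\pi\dot\gamma|\geq|u_i|$, and write $\pi\gamma(b)=z+su_i$ with $z\in\Z^2$ and $0<s<1$. Some initial part $J$ of $T_i\cap[b_0,b]$ satisfies $\int_J\pi\dot\gamma=su_i$. The corresponding segment lies over $z+\R u_i$, and Jensen's inequality bounds its action by $\int_J[\beta(\dot\gamma)+\epsilon]$.

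\emph{Step 5. Conclusion.} Let $a_0<b_0$, and take $b$ and $J$ from step 4. Reversing time in that step gives $a\leq a_0$ and $J'\subset[a,a_0]$, with a segment from $\gamma(a)$ to the point $\gamma(a)+\int_{J'}\dot\gamma$, which lies over $\Z^2$. Put $I:=[a,b]\setminus(J\cup J')$. The two points over $\Z^2$ differ by $\int_I\dot\gamma$. Join them in time $|I|$ by step 2. Since $\gamma$ is a minimizer and $\hat\beta$ is convex,
\[
\cA_\Psi(\gamma|_{[a,b]})\leq\int_{J\cup J'}\big[\beta(\dot\gamma)+\Psi(\pi\gamma)\big]+\int_I\hat\beta(\dot\gamma).
\]
By \eqref{eq:excess}, $O\cap I$ is negligible. As $I\supset(a_0,b_0)$ and $O$ is open, $O$ is empty.
\end{proof}

\begin{corollary}\label{cor:network}
Let $R,\epsilon,\eta>0$. There are a Lipschitz function $\Psi:\R^2/\Z^2\to[0,2\epsilon]$ and an open set $U\subset\R^2/\Z^2$ of area less than $\eta$ such that every $R$-Lipschitz $\Psi$-minimizer satisfies $\pi\gamma(0)\in U$ modulo $\Z^2$.
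\end{corollary}

\begin{proof}
Let $\Psi_\infty$ and $\Gamma$ be given by proposition~\ref{prop:network}, and let $U$ be an open neighborhood of $\Gamma/\Z^2$ of area less than $\eta$. As $\Psi_\infty$ is lower semi-continuous, the Lipschitz functions $\Psi_n(z):=\inf_{z'}[\Psi_\infty(z')+n|z-z'|]$ increase to $\Psi_\infty$.

Suppose that, for each $n$, some $R$-Lipschitz $\Psi_n$-minimizer $\gamma_n$ has $\pi\gamma_n(0)\notin U$. After translating by elements of $\Z^2\times\R^{d-2}$ and extracting, $\gamma_n\to\gamma$ locally uniformly, with $\pi\gamma(0)\notin U$. Let $\sigma$ be a competitor for $\gamma$ on $[a,b]$, and let $s>0$. Extend $\sigma$ to $[a-s,b+s]$ by two segments ending at $\gamma_n(a-s)$ and $\gamma_n(b+s)$. Their speeds are at most $R+1$ for large $n$. Hence, for fixed $k$ and large $n$,
\[
\cA_{\Psi_k}(\gamma_n|_{[a,b]})\leq\cA_{\Psi_n}(\gamma_n|_{[a-s,b+s]})\leq\cA_{\Psi_\infty}(\sigma)+Cs.
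\]
Let $n\to+\infty$, using the lower semi-continuity given by the convexity of $\beta$. Then let $k\to+\infty$ and $s\to0$. We find that $\gamma$ is a $\Psi_\infty$-minimizer, which contradicts proposition~\ref{prop:network}.
\end{proof}

\section{Minimizing configurations for generic potentials}\label{sec:gen}

In this section the rank $m$ is at least two, and $\mu$ and $\varphi$ are fixed. We choose orthonormal coordinates in which $H=\{0\}\times\R^{d-m}$, so that $\pi$ vanishes on $H$. To place a network inside $\Omega$, we use the Rohlin lemma for flows.

\begin{theorem}[Lind \cite{Li}]\label{thm:lind}
Let $\R^m$ act freely and measurably on a standard probability space, preserving the measure. For every cube $Q\subset\R^m$ and every $\eta>0$, there is a set $B$ such that $(s,\xi)\mapsto\tau_s\xi$ is injective on $Q\times B$ and its image has measure greater than $1-\eta$. On this image, the probability is the product of Lebesgue measure on $Q$ with a measure on $B$.
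\end{theorem}

The group $H/G$ is compact, so $\Omega/H$ is a compact metrizable space. The subspace $H^\perp=\R^m$ acts freely on it and preserves the image of $\mu$. We shall apply theorem~\ref{thm:lind} to this action.

For $V\in C^0(\Omega)$, let $M_R(V)$ be the set of $\omega$ for which $L+V$ has a configuration satisfying $|x_0|\leq R$, $\sup_k|x_{k+1}-x_k|\leq R$, and \eqref{eq:phi} with $C=R$.

\begin{proposition}\label{prop:dense}
For all $R,\eta>0$, every neighborhood $\mathcal N$ of $0$ in $C^\infty_\tau(\Omega)$ contains a potential $V$ with $\mu(M_R(V))<\eta$.
\end{proposition}

\begin{proof}
We may assume $L\geq0$. Fix a smooth probability density $\rho$ supported in the unit ball of $\R^d$, and write $\rho*g(\omega):=\int\rho(x)g(\tau_x\omega)\,dx$. Choose $\epsilon>0$ such that $\rho*g\in\mathcal N$ for every continuous $g:\Omega\to[0,2\epsilon]$. Let $\beta$ be the effective Lagrangian of $L$ given by lemma~\ref{lem:hom}. Let $\Psi$ and $U$ be given by corollary~\ref{cor:network} for $R$, $\epsilon$ and $\eta/2$. Throughout the proof, $A_\omega$ refers to the unperturbed $L$.

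\emph{Step 1. Construction of potentials $V_j\in\mathcal N$.} Enumerate the rational triples $(x,y,t)$ with $t>0$. Choose $K_j\geq j$ such that, outside a set of measure $1/j$, the error in item 2 of lemma~\ref{lem:hom} with $K=K_j$ is at most $1/j$ for the first $j$ triples.

Apply theorem~\ref{thm:lind} with $Q=[0,T)^m$, where $T$ is a multiple of $K_j$. If the class of $\omega$ in $\Omega/H$ is $\tau_s\xi$ with $(s,\xi)\in Q\times B$, put $\theta_j(\omega):=(s_1,s_2)/K_j\in\R^2/\Z^2$. Otherwise put $\theta_j(\omega):=0$. On the tower, $\theta_j$ is uniformly distributed. Taking $T$ large and the complement of the tower small, we get $\mu(\theta_j\in U)\leq\eta/2+1/j$ and, outside a set of measure $1/j$,
\[
\theta_j(\tau_x\omega)=\theta_j(\omega)+\pi x/K_j\qquad\text{for }|x|\leq jK_j+1.
\]
Approximate $\Psi\circ\theta_j$ in $L^1(\mu)$ by a continuous $g_j:\Omega\to[0,2\epsilon]$. By Fubini's theorem and Markov's inequality, we can arrange that
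\[
\int_{|x|\leq jK_j+1}|g_j-\Psi\circ\theta_j|(\tau_x\omega)\,dx\leq1/j
\]
outside a set of measure $1/j$. Set $V_j:=\rho*g_j$. Outside the last two exceptional sets,
\begin{equation}\label{eq:Vj}
\sup_{|x|\leq jK_j}\big|V_j(\tau_x\omega)-\Psi(\theta_j(\omega)+\pi x/K_j)\big|\leq\frac{\|\rho\|_\infty+\mathrm{Lip}(\Psi)}j.
\end{equation}

\emph{Step 2. Rescaling.} Suppose that $\mu(M_R(V_j))\geq\eta$ for all $j$. For large $j$, we can pick $\omega_j\in M_R(V_j)$ outside the three exceptional sets and with $\theta_j(\omega_j)\notin U$. By the choice of $K_j$ and item 1 of lemma~\ref{lem:hom},
\begin{equation}\label{eq:conv}
\frac{A_{\omega_j}(y_j,z_j,n_j)}{K_j}\to t\,\beta\Big(\frac{z-y}t\Big)\quad\text{whenever}\quad\frac{(y_j,z_j,n_j)}{K_j}\to(y,z,t),\ t>0.
\end{equation}
Let $\{x^j_k\}$ be a configuration showing that $\omega_j\in M_R(V_j)$. Along a subsequence, $\theta_j(\omega_j)\to\theta\notin U$, and $x^j_{\lfloor K_jt\rfloor}/K_j$ converges locally uniformly to an $R$-Lipschitz path $\gamma(t)$ with $\gamma(0)=0$. Put $\Psi_\theta:=\Psi(\theta+\cdot)$. We shall show that $\gamma$ is a $\Psi_\theta$-minimizer. A translate of $\gamma$ then contradicts corollary~\ref{cor:network}.

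\emph{Step 3. The limit is a minimizer.} Fix $a<b$. Let $e_j$ be the energy, for $L+V_j$ and in the environment $\omega_j$, of the sites $x_k^j$ with $\lfloor K_ja\rfloor\leq k\leq\lfloor K_jb\rfloor$. For any subdivision $a=t_0<\cdots<t_n=b$, \eqref{eq:Vj} and \eqref{eq:conv} give
\[
\liminf_j\frac{e_j}{K_j}\geq\sum_i(t_{i+1}-t_i)\,\beta\Big(\frac{\gamma(t_{i+1})-\gamma(t_i)}{t_{i+1}-t_i}\Big)+\int_a^b\Psi_\theta(\pi\gamma)\,dt.
\]
Refining the subdivision yields $\liminf e_j/K_j\geq\cA_{\Psi_\theta}(\gamma|_{[a,b]})$.

Let now $\sigma$ be a piecewise affine path with the same ends. Take a subdivision of mesh at most $s$ containing its break points. Consider the points $K_j\sigma(t_i)$, with the first and the last replaced by $x^j_{\lfloor K_ja\rfloor}$ and $x^j_{\lfloor K_jb\rfloor}$. Join consecutive points by chains with $\lfloor K_jt_{i+1}\rfloor-\lfloor K_jt_i\rfloor$ steps that are optimal for $L$. For large $j$, each of these chains has energy at most $CsK_j$, where $C$ depends on $\sigma$ but not on $s$. Since $L(\omega,t)-|t|$ is bounded below, each has length at most $C'sK_j$. After rescaling, the concatenated chain therefore stays within $O(s)$ of $\sigma$. By \eqref{eq:Vj} and \eqref{eq:conv}, its energy for $L+V_j$ is at most $K_j\big(\cA_{\Psi_\theta}(\sigma)+O(s)+o(1)\big)$.

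The error allowed in \eqref{eq:phi} is $o(K_j)$. Letting $j\to+\infty$ and then $s\to0$, we get $\limsup e_j/K_j\leq\cA_{\Psi_\theta}(\sigma)$, as required.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:generic}]
The configurations with $|x_0|\leq R$ and jumps at most $R$ form a compact set for the product topology. Comparison with each competing chain is a closed condition. Hence $\{(V,\omega):\omega\in M_R(V)\}$ is closed in $C^0(\Omega)\times\Omega$. It follows that $M_R(V)$ is compact, and that any open set containing it also contains $M_R(V')$ for all $V'$ close to $V$. Therefore
\[
\mathcal O_{R,n}:=\{V\in C^r_\tau(\Omega):\mu(M_R(V))<1/n\}
\]
is open. It is dense by proposition~\ref{prop:dense}, applied to $L+V_0$ for an arbitrary $V_0\in C^r_\tau(\Omega)$.

Let $V$ belong to $\mathcal O_{R,n}$ for all positive integers $R$ and $n$. Each $M_R(V)$ is closed and negligible. It has empty interior, because $\mu$ has full support by minimality. The set $\Omega_V:=\Omega\setminus\bigcup_RM_R(V)$ is thus residual and of full measure, and it satisfies item 1. The configurations in items 2 and 3 would be $\varphi$-minimizing, and would have bounded jumps by lemma~\ref{lem:jumps}.
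\end{proof}

\section{Calibrated configurations for a self-similar quasicrystal}\label{sec:qc}

A \emph{quasicrystal} is a uniformly discrete and relatively dense subset of $\R^d$ with finitely many patterns of each radius up to translation, each of which recurs with bounded gaps and has a uniform frequency. Its \emph{hull} $\Omega$ is the closure of its translates, with the action $\tau_t\omega=\omega-t$. This action is minimal and uniquely ergodic (see \cite{LP,GPT17}). The quasicrystal is \emph{linearly repetitive} if every pattern of radius $r\geq1$ occurs in every ball of radius $Cr$. A potential is \emph{strongly equivariant} if $V(\omega)$ depends only on the part of $\omega$ in a fixed ball.

A similarity of $\R^d$ reduces theorem~\ref{thm:qc} to the case $\lambda=e_1$, which we now assume.

\subsection{The quasicrystal and the potential}

Set
\[
M:=4d+1,\qquad D:=2M+3,\qquad\ell:=4(D+3).
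\]
The integer $b\geq2$ will be chosen large at the end. Write each $z\in\Z^d\setminus\{0\}$ as $b^kz'$ with $z'\notin b\Z^d$. Put $\chi(z):=i$ if $z'_i$ is the only coordinate of $z'$ not divisible by $b$. In all other cases, including $z=0$, put $\chi(z):=0$. We use the following immediate properties, for $n\geq1$.
\begin{enumerate}
\item[(a)] We have $\chi(bz)=\chi(z)$, and $\chi$ is $b^n\Z^d$-periodic outside $b^n\Z^d$.
\item[(b)] If $z_i\notin b^n\Z$ and all other coordinates of $z$ are in $b^n\Z$, then $\chi(z)=i$.
\item[(c)] If $z_i\in b^{n-1}\Z\setminus b^n\Z$ and $\chi(z)=i$, then all other coordinates of $z$ are in $b^n\Z$.
\end{enumerate}
Define
\[
\omega_*:=\bigcup_{z\in\Z^d}\{\ell z,\ \ell z+(\chi(z)+1)e_1\}\subset\Z^d.
\]
Since $\ell>2(d+1)$, the points $\ell z$ and their labels can be read locally from $\omega_*$.

A pattern of $\chi$ on a cube of side less than $b^n$ is determined by its position modulo $b^n\Z^d$ and by the label of at most one point of $b^n\Z^d$. Every label occurs in every cube of side $b$, and $\chi(b^nz)=\chi(z)$. The pattern thus occurs in every cube of side $3b^{n+1}$. Frequencies exist uniformly, because $\chi$ is periodic outside a lattice of arbitrarily small density. Hence $\omega_*$ is a linearly repetitive quasicrystal. Moreover, by (a), for every $\omega$ in its hull $\Omega$ and every $n$, some translate of $\omega$ is built from labels that agree with $\chi$ outside $b^n\Z^d$.

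Given the labels, let $\cR$ be the union of all segments $\ell z+[\ell/4,3\ell/4]e_i$, together with the segments $\ell z+[-\ell/4,\ell/4]e_i$ for which $\chi(z)=i$. Thus, at each node of the grid, at most one direction is left uninterrupted. We call \emph{rods} the connected components of $\cR$. They are closed intervals parallel to the axes, at mutual distance at least $\ell/4$.

Let $\rho$ be a smooth probability density supported in the open ball of radius $1/2$. Let $\cR'$ be the $1/2$-neighborhood of $\cR$, and put $V:=M(1-\rho*\mathbf 1_{\cR'})$. This function on $\R^d$ is smooth and locally determined by the labels, so it defines a strongly equivariant potential on $\Omega$. It satisfies
\[
0\leq V\leq M,\qquad V=0\text{ on }\cR,\qquad V=M\text{ at distance at least $1$ from }\cR.
\]
For $\omega_*$, the potential vanishes on the half-line $[\ell,+\infty)e_1$, so $\bar E=0$. Also,
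\[
E_\omega(x,y)=c(x,y)-e_1\cdot(y-x),\qquad c(x,y):=\tfrac12\big(|y-x|^2+1\big)+V(x).
\]
Call $\sum_k c(x_k,x_{k+1})$ the \emph{cost} of a chain. A configuration is calibrated exactly when each of its finite pieces has the least cost among all chains, of any length, with the same ends.

A step of length at most $1$ costs at most $M+1$. Comparing with subdivided segments, a calibrated configuration satisfies
\[
\tfrac12|x_{k+1}-x_k|^2\leq(M+1)(|x_{k+1}-x_k|+1),\qquad\tfrac12(q-p)\leq(M+1)(|x_q-x_p|+1).
\]
Its jumps are therefore at most $D$, and it is unbounded in both directions.

\subsection{Calibrated configurations avoid the centers of the cells}

\begin{proposition}\label{prop:cells}
There is $b$, depending only on $d$, with the following property. Let $n\geq1$ and $h:=b^n\ell$, and assume that the labels agree with $\chi$ outside $b^n\Z^d$. Then no calibrated configuration has a site all of whose coordinates are at distance at least $h/4$ from $h\Z$.
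\end{proposition}

\begin{proof}
Suppose that $x_0$ is such a site of a calibrated configuration. Below, $C$ and $C_1$ depend only on $d$, and not on $b$ or $n$. Let $\Sigma$ be the union of the lines through $h\Z^d$ that are parallel to the axes.

Call the index $k$ \emph{near} if $x_k$ is at distance less than $1$ from $\cR$, and \emph{far} otherwise. Let $y_k$ be the nearest point of $\cR$ in the first case, and $y_k:=x_k$ in the second. A near index has \emph{type $i$} if the rod of $y_k$ lies on a line of $\Sigma$ parallel to $e_i$. An index is \emph{typed} if it has some type. Let $F(p,q)$ be the number of far indices in $[p,q)$. Let $\Delta_j(p,q)$ be the oscillation of the $j$-th coordinate of $x_k$ for $p\leq k\leq q$, and put $\Delta:=\max_j\Delta_j$.

\emph{Step 1. A lower bound on the cost.} Put $t_k:=x_{k+1}-x_k$, and let $|\cdot|_1$ denote the $\ell^1$ norm. If $k$ and $k+1$ are both near, they correspond to the same rod, since $\ell/4>D+2$. Then $|y_{k+1}-y_k|_1\leq|t_k|\leq\frac12(|t_k|^2+1)$. Otherwise,
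\[
|y_{k+1}-y_k|_1\leq\sqrt d\,(|t_k|+1)\leq\tfrac12(|t_k|^2+1)+2d.
\]
Each far index belongs to two steps and has $V(x_k)=4d+1$. Therefore
\begin{equation}\label{eq:lower}
\sum_{k=p}^{q-1}c(x_k,x_{k+1})\geq\sum_{k=p}^{q-1}|y_{k+1}-y_k|_1+F(p,q)-2d.
\end{equation}

\emph{Step 2. Upper bounds on $F$.} By (b), $V$ vanishes on $\Sigma$ except within $\ell/4$ of $h\Z^d$. Consider a polygonal line in $\Sigma$ with length $\Lambda$ and at most $d+1$ sides. Following it with unit steps, apart from one shorter step per side, costs at most $\Lambda+C(1+\Lambda/h)$.

For any $p<q$, join $x_p$ and $x_q$ to nearest points of $h\Z^d$, at cost at most $Ch$. Join these two points in $\Sigma$, with length $\Lambda\leq|x_q-x_p|_1+dh$. Comparison with \eqref{eq:lower} gives
\begin{equation}\label{eq:any}
F(p,q)\leq C_1\big(h+\Delta(p,q)/h\big).
\end{equation}

Call a pair $p<q$ \emph{good} if both indices are typed, with types $i$ and $i'$ say, and the interval spanned by the $i$-th coordinates of $y_p,\ldots,y_q$ contains some $s\in h\Z$. This last condition is automatic when $i'\neq i$. For a good pair, go from $y_p$ to $y_q$ as follows: move the $i$-th coordinate to $s$, then move the coordinates one at a time to their final values, ending with the $i'$-th. This polygonal line lies in $\Sigma$. Its length is at most $\sum_{k=p}^{q-1}|y_{k+1}-y_k|_1$, and also at most $(d+1)(\Delta(p,q)+2)$. Adding the steps from $x_p$ to $y_p$ and from $y_q$ to $x_q$, and comparing with \eqref{eq:lower}, we get
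\begin{equation}\label{eq:good}
F(p,q)\leq C_1\big(1+\Delta(p,q)/h\big)\qquad\text{for good pairs.}
\end{equation}
We now fix $b>14(6C_1+20)$.

\emph{Step 3. If no index strictly between $p$ and $q$ has type $j$, then}
\begin{equation}\label{eq:gates}
F(p,q)\geq\frac b{2h}\Delta_j(p,q)-4.
\end{equation}
For $s\in\frac hb\Z\setminus h\Z$, consider the slab of points whose $j$-th coordinate lies in $[s+1,s+D+1]$. If $x_k$ is in this slab and $k$ is near, the $j$-th coordinate of $y_k$ lies in $(s,s+\ell/4)$. So $y_k$ belongs to a segment $\ell z+[-\ell/4,\ell/4]e_j$ with $\ell z_j=s$ and $\chi(z)=j$. By (c), $k$ has type $j$.

The chain $(x_p,\ldots,x_q)$ crosses at least $\frac b{2h}\Delta_j(p,q)-2$ of these disjoint slabs. Its jumps are at most $D$, so it has a site in each of them. Except possibly for $p$ and $q$, the corresponding indices are far. This proves \eqref{eq:gates}.

\emph{Step 4. Conclusion.} The index $0$ is not typed. Some negative index is typed, since otherwise \eqref{eq:gates} contradicts \eqref{eq:any} for the pairs $(p,0)$ as $p\to-\infty$. Let $p$ be the largest typed negative index, and let $i$ be its type. Let $q>0$ be the first index such that $(p,q)$ is good, with $q=+\infty$ if there is none.

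Take a finite $r$ with $0<r\leq q$. All typed indices in $[p,r)$ have type $i$. If $p'$ is the last of them, then either $p'=p$ or the pair $(p,p')$ is not good. In both cases $\Delta_i(p,p')\leq h+2$. Apply \eqref{eq:gates} to $(p,r)$ for $j\neq i$, and to $(p',r)$ for $j=i$. We obtain
\[
F(p,r)\geq\frac b{2h}X-4,\qquad X:=\max\Big\{\Delta_i(p,r)-h-2,\ \max_{j\neq i}\Delta_j(p,r)\Big\}.
\]
For $j\neq i$, the $j$-th coordinate of $x_p$ is within $1$ of $h\Z$. By the assumption on $x_0$, and since $d\geq2$, both $X$ and $\Delta(p,r)$ are at least $h/4-1\geq h/5$. Thus $\Delta(p,r)\leq X+h+2\leq7X$, and
\[
F(p,r)\geq\frac b{14h}\Delta(p,r)-4.
\]
If $q=+\infty$, this contradicts \eqref{eq:any} as $r\to+\infty$. If $q$ is finite, take $r=q$. Together with \eqref{eq:good} and $\Delta(p,q)\geq h/5$, it gives $b/14\leq6C_1+20$, contrary to the choice of $b$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:qc}]
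Let $\mu$ be the invariant probability on $\Omega$. Let $N_R$ be the set of environments having a calibrated configuration with $|x_0|\leq R$. It is closed, because the jumps are at most $D$.

Take $h=b^n\ell>4R$ and any $\omega\in\Omega$. Proposition~\ref{prop:cells} applies to a translate of $\omega$. Hence $\{x:\tau_x\omega\in N_R\}$ is disjoint from an $h\Z^d$-periodic union of cubes of side $h/2-2R$. Averaging over $x\in[0,h)^d$ and integrating in $\omega$, we get $\mu(N_R)\leq1-(1/2-2R/h)^d$. Letting $n\to+\infty$ gives $\mu(N_R)\leq1-2^{-d}$.

The increasing union $\bigcup_RN_R$ is invariant and has measure less than $1$. By ergodicity, it is negligible. Each $N_R$ is closed and $\mu$ has full support, so the union is also meager. Finally, it contains every orbit that meets $\cP$, by \cite[theorem~8]{GPT17}.
\end{proof}

\end{document}
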